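\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\triangleright}

\title{K-stability of trigonal Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Calabi problem for the general member of every family of trigonal Fano 3-folds with canonical Gorenstein singularities. As a consequence, we find the sharp degree bound above which a K-semistable Gorenstein Fano 3-fold is an intersection of quadrics.
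\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Consider a complex Fano 3-fold $X$ whose singularities are canonical and Gorenstein, and write $(-K_X)^3=2g-2$. If $-K_X$ is very ample, it embeds $X$ in $\PP^{g+1}$, and general curve sections of $X$ are canonical curves of genus $g$. The 3-fold $X$ is called \emph{trigonal} if, in this embedding, it is not an intersection of quadrics.

Cheltsov, Przyjalkowski and Shramov \cite[Theorem~1.6]{ChPrSh} divided trigonal Fano 3-folds into $69$ families. The first three consist of quartics in $\PP^4$, complete intersections of a quadric and a cubic in $\PP^5$, and quintics in $\PP(1,1,1,2,2)$. They are denoted by $T_1$, $T_2$, $T_3$. Each of the other families is determined by integers $d_1\geqslant d_2\geqslant d_3\geqslant d_4\geqslant 0$ with
$$
s:=d_1+d_2+d_3+d_4=g-2\geqslant 3,
$$
which we call its \emph{type}. Its members are anticanonical models of cubic surface fibrations in the scroll $\FF(d_1,d_2,d_3,d_4)$.

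Only five families have smooth members: $T_1$, $T_2$, and the types $(1,1,1,1)$, $(2,1,1,1)$, $(2,2,2,2)$. Smooth members of the first four are K-stable \cite{AZ2,Book,CDF}, and the last one consists of products of $\PP^1$ with cubic surfaces. Hyperelliptic Fano 3-folds, for which $|-K_X|$ defines a double cover, were treated by Abban, Cheltsov, Dubouloz, Fujita, Kishimoto and Park \cite{ACDFKP}. Here we settle all the trigonal families.

\begin{maintheorem*}
For trigonal Fano 3-folds with canonical Gorenstein singularities, one has:
\begin{enumerate}
\item A general member is K-stable in Families $T_1,T_2,T_3$, and in the families of these $13$ types:
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l}
(-K_X)^3&(d_1,d_2,d_3,d_4)\\ \hline
8&(1,1,1,0),\ (2,1,0,0)\\
10&(1,1,1,1),\ (2,1,1,0),\ (2,2,0,0)\\
12&(2,1,1,1),\ (2,2,1,0),\ (3,1,1,0)\\
14&(2,2,1,1),\ (2,2,2,0),\ (3,2,1,0)\\
16&(2,2,2,1),\ (3,2,1,1)
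\end{array}
$$
\item A general member of type $(2,2,2,2)$ is K-polystable, and no member is K-stable.
\item Every member of every other family is K-unstable.
\end{enumerate}
\end{maintheorem*}

\begin{remark}
K-semistability and K-stability are open conditions \cite{BLX,LXZ}. Hence the theorem determines exactly which families contain a K-semistable, a K-polystable or a K-stable member. We do not classify the special members of the families in part (1).
\end{remark}

It is shown in \cite[\S 1]{ACDFKP} that $-K_X$ is very ample when $X$ is K-semistable and $(-K_X)^3\geqslant 14$. Together with the Main Theorem, this yields a Noether--Enriques--Petri theorem.

\begin{corollary}
Let $X$ be a K-semistable Gorenstein Fano 3-fold with $(-K_X)^3\geqslant 18$. Then the anticanonical image of $X$ is an intersection of quadrics isomorphic to $X$, unless $(-K_X)^3=18$ and $X$ is the product of $\PP^1$ and a cubic surface. In each even degree from $4$ to $16$, there are K-stable trigonal Fano 3-folds.
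\end{corollary}

The main step of the proof is Lemma~\ref{lemma:variance}. It bounds the linear series that Abban--Zhuang theory produces on a fibre in terms of the complete anticanonical series of that fibre and a single number depending on the type. One computation on cubic surfaces then serves all the families.

We now recall the construction from \cite{ChPrSh} and fix notation. Let $M$ be the tautological class on $\FF=\FF(d_1,d_2,d_3,d_4)$, and let $L$ be the class of a fibre of $\FF\to\PP^1$. The Cox ring of $\FF$ is $R=\mathbb{C}[t_1,t_2,x,y,z,w]$. Here $t_1,t_2$ have class $L$, and $x,y,z,w$ have classes $M-d_1L,\ldots,M-d_4L$. A member $X$ of type $(d_1,d_2,d_3,d_4)$ is the anticanonical model of a 3-fold
$$
V=\{f=0\}\in|3M-(s-2)L|
$$
with canonical singularities. We have $-K_V\sim M|_V$ and $(-K_V)^3=2s+2$, and $V\to X$ is crepant. The polynomial $f$ is a cubic form in $x,y,z,w$. Its coefficient at the product of the $i$-th, $j$-th and $k$-th variables is a form in $t_1,t_2$ of degree $d_i+d_j+d_k-s+2$. The image of $\FF$ in $\PP^{g+1}$ is the intersection of the quadrics containing $X$.

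\section{Proof of the Main Theorem}

Let $V$ be a weak Fano 3-fold with canonical Gorenstein singularities and anticanonical model $X$. For a prime divisor $E$ over $V$ and a point $p\in V$, put
$$
S(E)=\frac{1}{(-K_V)^3}\int_0^\infty\operatorname{vol}(-K_V-uE)\,du,
\qquad
\delta_p(V)=\inf_{p\in c_V(E)}\frac{A_V(E)}{S(E)}.
$$
We use the following results.

\smallskip
\noindent\textbf{(A)} If $\delta_p(V)>1$ for all $p$, then $X$ is K-stable; see \cite[Chapter~1]{Book}. If a finite group $G$ acts on $V$ and $A_V(E)>S(E)$ for all $G$-invariant $E$, then $X$ is K-polystable \cite[Corollary~4.14]{Zhuang}.

\smallskip
\noindent\textbf{(B)} Let $Y\subset V$ be a prime Cartier divisor with Du Val singularities, let $C$ be a smooth curve on a resolution of $Y$, and let $q\in C$. Take the Okounkov body of $-K_V$ for the flag $(Y,C,q)$. The coordinates of its barycentre are the Abban--Zhuang invariants, which we denote by $S(Y)$, $S(Y\tr C)$, $S(Y\tr C\tr q)$ as in \cite{Fujita}. By \cite[Theorem~3.2]{AZ}, for $p\in Y$ we have
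\begin{equation}
\label{equation:AZ1}
\delta_p(V)\geqslant\min\left\{\frac{1}{S(Y)},\ \inf_C\frac{A_Y(C)}{S(Y\tr C)}\right\},
\end{equation}
where $C$ runs over prime divisors over $Y$. Now let $C$ be either a smooth curve through a smooth point $p\in Y$, or the exceptional curve of the blow up of a smooth point or a node $p\in Y$. A second application of the same theorem gives
\begin{equation}
\label{equation:AZ2}
\delta_p(V)\geqslant\min\left\{\frac{1}{S(Y)},\ \frac{A_Y(C)}{S(Y\tr C)},\ \inf_q\frac{1}{S(Y\tr C\tr q)}\right\},
\end{equation}
where $q$ runs over the points of $C$ lying over $p$.

\smallskip
\noindent\textbf{(C)} Let $H$ be a nef and big divisor on a smooth surface with a flag $(C,q)$, and let $H-uC=P(u)+N(u)$ be the Zariski decomposition. The slice of the Okounkov body of $H$ over $u$ is the interval of length $P(u)\cdot C$ starting at $\operatorname{ord}_q(N(u)|_C)$; see \cite[Theorem~6.4]{LM}.

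\subsection{K-unstable cases}
\label{subsection:unstable}

Let $V=\{f=0\}\subset\FF$ be as in Section~\ref{section:introduction}, and set
$$
\sigma=\frac{s^2+4s+3(d_1^2+d_2^2+d_3^2+d_4^2)}{16(s+1)}.
$$

\begin{lemma}
\label{lemma:weights}
\leavevmode
\begin{enumerate}
\item If $X$ is K-semistable, then $\sigma\leqslant 1$.
\item Give $x,y,z$ non-negative integer weights $\omega_1,\omega_2,\omega_3$, and give $t_1,t_2,w$ weight zero. Assume that all monomials of $f$ have weight at least $k>0$. If $X$ is K-semistable, then
$$
\sum_{i=1}^3\omega_i(6s+6-3d_i)\geqslant k(7s+8).
$$
\item If $f\notin(t_1,t_2)$, then $S(F)=\sigma$ for every integral fibre $F$ of $V\to\PP^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Allow $t_1$ to have a weight $\omega_0\geqslant 0$ as well. We may assume that $k$ is the least weight of a monomial of $f$, and we choose a monomial $\mathbf{m}$ of $f$ of this weight. Since $H^1(\FF,(m-3)M+(s-2)L)=0$, the monomials of class $mM$ that are not divisible by $\mathbf{m}$ form a basis of $H^0(V,-mK_V)$.

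Let $h=\frac12(s^2+\sum d_i^2)$, and consider all monomials of class $mM+bL$ with $m,b\geqslant 0$. Their number, their total degree in the $i$-th of the variables $x,y,z,w$, and their total degree in $t_1$ are polynomials in $(m,b)$. Integration over a simplex shows that the leading homogeneous parts of these polynomials are, respectively,
$$
\frac{sm^4}{24}+\frac{bm^3}{6},\qquad
\frac{(s+d_i)m^5}{120}+\frac{bm^4}{24},\qquad
\frac{hm^5}{120}+\frac{sbm^4}{24}+\frac{b^2m^3}{12}.
$$
The multiples of $\mathbf{m}$ correspond to the monomials of class $(m-3)M+(s-2)L$. After removing them, we find that the average weight of our basis, divided by $m$, tends to
\begin{equation}
\label{equation:average}
\omega_0\sigma+\frac{\sum_{i=1}^3\omega_i(2s+2+3d_i)-ks}{8(s+1)}.
\end{equation}
Here we used the identity $3h-s(s-2)=8(s+1)\sigma$.

The basis defines a basis type divisor on $V$, which is the restriction of a torus invariant $\mathbb{Q}$-divisor $D_m$ on $\FF$. Suppose that $X$ is K-semistable. By \cite{BJ,FO}, there are numbers $c_m\to 1$ such that $(V,c_mD_m|_V)$ is log canonical. By inversion of adjunction, $(\FF,V+c_mD_m)$ is log canonical near $V$. If the centre of the toric valuation given by the weights meets $V$, it follows that \eqref{equation:average} is at most $\omega_0+\omega_1+\omega_2+\omega_3-k$. For (1), take $(\omega_0,\ldots,\omega_3)=(1,0,0,0)$, so that $k=0$ and the centre is a fibre of $\FF$. For (2), take $\omega_0=0$; the centre lies in $V$ because $k>0$.

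In (3), we may assume that $F=\{t_1=0\}$. The sequence $t_1,t_2,f$ is regular in $R$. So the part of $R/(f)$ of degree $m$ in $x,y,z,w$ is a free $\mathbb{C}[t_1,t_2]$-module, and therefore it equals $\bigoplus_jH^0(V,mM+jL)$. Choose $\mathbf{m}$ free of $t_1$ and $t_2$. Then our basis is compatible with the order of vanishing along $F$, and \eqref{equation:average} gives $S(F)=\sigma$.
\end{proof}

Part (3) of the Main Theorem is the following corollary.

\begin{corollary}
If $X$ is K-semistable, then its type is $(2,2,2,2)$ or one of the $13$ types listed in the Main Theorem.
\end{corollary}

\begin{proof}
As $f$ is not divisible by $x$, we have $3d_2\geqslant s-2$. The inequality $\sigma\leqslant 1$ reads
$$
3(d_1^2+d_2^2+d_3^2+d_4^2)\leqslant 16+12s-s^2.
$$
The left side is at least $\frac34s^2$, so $s\leqslant 8$. For $s=3,\ldots,8$, the sum $\sum d_i^2$ is at most $14$, $16$, $17$, $17$, $17$, $16$, respectively. This leaves the $14$ types in the statement and the types
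$$
(3,1,0,0),\qquad(3,2,0,0),\qquad(4,1,0,0),\qquad(3,2,2,0).
$$
For the first three of them, $f\in(x,y^2)$. Lemma~\ref{lemma:weights}(2) with weights $(2,1,0)$ and $k=2$ gives $6d_1+3d_2\leqslant 4s+2$, which fails in each case. For the last type, all monomials of $f$ have weight at least $3$ for the weights $(2,1,1)$. The lemma then gives $162\geqslant 171$, a contradiction.
\end{proof}

\subsection{K-stable cases}
\label{subsection:stable}

\subsubsection{Estimates along a fibre}
Assume that $f\notin(t_1,t_2)$, and let $F$ be a fibre of $V\to\PP^1$ with Du Val singularities. Choose a flag $(C,q)$ on a resolution of $F$, and let $\Delta\subset\mathbb{R}^2$ be the corresponding Okounkov body of $H=-K_F$. It has area $\frac32$ and contains the origin. We denote its coordinates by $\xi_1,\xi_2$, and we write $\av{\,\cdot\,}$ and $\Var$ for the mean and the variance of a function on $\Delta$.

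\begin{lemma}
\label{lemma:variance}
There is $\rho\geqslant 0$ with $\rho^2=\frac{9\sigma}{s+1}-1$, and
$$
S(F\tr C)\leqslant\av{\xi_1}+\rho\sqrt{\Var\xi_1},\qquad
S(F\tr C\tr q)\leqslant\av{\xi_2}+\rho\sqrt{\Var\xi_2}.
$$
\end{lemma}

\begin{proof}
Let $\widetilde{\Delta}\subset\mathbb{R}_{\geqslant0}\times\mathbb{R}^2$ be the Okounkov body of $-K_V$ for the flag $(F,C,q)$. Since $F|_F\sim 0$, its projection to $\mathbb{R}^2$ lies in $\Delta$. Since $d_4\geqslant0$, the maps $H^0(V,-mK_V)\to H^0(F,mH)$ are surjective, so $\widetilde{\Delta}$ contains $\{0\}\times\Delta$. By convexity,
$$
\widetilde{\Delta}=\big\{(u,\xi)\ \big|\ \xi\in\Delta,\ 0\leqslant u\leqslant\Phi(\xi)\big\}
$$
for a function $\Phi$ on $\Delta$, which is a concave transform in the sense of \cite{BC}. The volume of $\widetilde{\Delta}$ is $\frac{2s+2}{6}$, so $\av{\Phi}=\frac{2s+2}{9}$. By Lemma~\ref{lemma:weights}(3), the first coordinate of its barycentre is $\sigma$, so $\av{\Phi^2}=2\sigma\av{\Phi}$. Hence
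$$
\frac{\Var\Phi}{\av{\Phi}^2}=\frac{9\sigma}{s+1}-1.
$$
The other two coordinates of the barycentre are $\av{\Phi\xi_i}/\av{\Phi}$. By the Cauchy--Schwarz inequality,
$\av{\Phi\xi_i}\leqslant\av{\Phi}\av{\xi_i}+\sqrt{\Var\Phi\cdot\Var\xi_i}$, and the result follows.
\end{proof}

The variances are controlled by a classical moment inequality for concave functions.

\begin{lemma}
\label{lemma:moments}
Let $\xi$ be $\xi_1$ or $\xi_2$. Then $\Var\xi\leqslant\frac12\av{\xi}^2$. Moreover, if
\begin{equation}
\label{equation:small}
\xi\leqslant 2\ \text{on}\ \Delta\qquad\text{and}\qquad\av{\xi}\leqslant\tfrac79,
\end{equation}
then $\av{\xi}+\rho\sqrt{\Var\xi}\leqslant\frac{7+\rho\sqrt{23}}{9}$. This number is less than $1$ when $\rho^2<\frac{4}{23}$.
\end{lemma}

\begin{proof}
The function $\xi$ has range $[0,b]$ for some $b$, and its density $\varphi$ is concave there. The function $\Psi(u)=\frac{1}{12}u^2(b-u)^2$ has double zeros at $0$ and $b$. Integrating by parts twice, we get $\int\varphi\Psi''\leqslant 0$. As $\Psi''=u^2-bu+\frac{b^2}{6}$, this means that
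$$
\Var\xi\leqslant b\av{\xi}-\frac{b^2}{6}-\av{\xi}^2.
$$
The right side increases with $b$ until $b=3\av{\xi}$, where it attains its maximum $\frac12\av{\xi}^2$. Now assume \eqref{equation:small}. If $\av{\xi}\leqslant\frac23$, then $\Var\xi\leqslant\frac29$. Otherwise, we may substitute $b=2$ and obtain $\Var\xi\leqslant\frac13-(1-\av{\xi})^2$. In both cases, $\Var\xi\leqslant\frac{23}{81}$.
\end{proof}

The flags in the next proof are the usual ones for $\delta$-invariants of cubic surfaces \cite{AZ,Denisova}.

\begin{proposition}
\label{proposition:fibre}
Assume that $f\notin(t_1,t_2)$ and $\sigma<1$. Let $p$ be a point of a fibre $F$. Then $\delta_p(V)>1$ in each of the following situations:
\begin{enumerate}
\item[(a)] $\rho^2<\frac12$, and $F$ is smooth;
\item[(b)] $\rho^2<\frac4{23}$, and $F$ has at most nodes;
\item[(c)] $\rho^2<\frac4{23}$, the only singular point of $F$ has type $\mathbb{A}_2$, and $p$ is not this point.
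\end{enumerate}
\end{proposition}

\begin{proof}
We have $S(F)=\sigma<1$. A smooth cubic surface has $\delta$-invariant at least $\frac32$ by \cite[\S 4]{AZ}. So in case (a) we have $\av{\xi_1}\leqslant\frac23A_F(C)$ for every $C$. Lemmas~\ref{lemma:variance} and \ref{lemma:moments} give
$$
S(F\tr C)\leqslant\tfrac23\big(1+\tfrac{\rho}{\sqrt2}\big)A_F(C),
$$
and we conclude by \eqref{equation:AZ1}. In cases (b) and (c), we combine the same lemmas with \eqref{equation:AZ2}. The choice of $C$ depends on $p$.

\smallskip
\emph{Suppose that $p$ is a smooth point lying on a line $C\subset F$.} A line passes through at most two singular points of $F$. Thus $\kappa=-C^2$ is one of $1,\frac12,\frac13,0$. The class $H-C$ is nef, since it is represented by a pencil of conics without fixed curves. By (C), we have $\xi_2\leqslant 1+\kappa\xi_1$ on $\Delta$, and the part of $\Delta$ where $\xi_1\leqslant 1$ is the trapezoid
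$$
\Theta=\{0\leqslant\xi_1\leqslant 1,\ 0\leqslant\xi_2\leqslant 1+\kappa\xi_1\}.
$$
The remaining part $\Theta'$ has area $\frac{1-\kappa}{2}$ and contains the segment $\{1\}\times[0,1+\kappa]$. By convexity, $\xi_1\leqslant\frac{2}{1+\kappa}$ on $\Delta$. Hence both $\xi_1$ and $\xi_2$ are at most $2$.

If $\kappa<1$, both coordinates of the barycentre of $\Theta'$ are at most $\frac43$. For $\xi_2$, this holds because $\Theta'$ is convex, meets the line $\xi_2=0$, and lies in the strip $0\leqslant\xi_2\leqslant 2$. For $\xi_1$, compare the length of the vertical slice of $\Theta'$ with the linear function that equals $1+\kappa$ at $1$ and vanishes at $\frac{2}{1+\kappa}$. They have the same integral over $[1,\frac2{1+\kappa}]$. By concavity, their difference is first non-negative and then non-positive. So the mean of $\xi_1$ on $\Theta'$ is at most $1+\frac{1-\kappa}{3(1+\kappa)}\leqslant\frac43$. Therefore
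$$
\int_\Delta\xi_1\leqslant\frac12+\frac{\kappa}{3}+\frac{2(1-\kappa)}{3}\leqslant\frac76,
\qquad
\int_\Delta\xi_2\leqslant\frac{3+3\kappa+\kappa^2}{6}+\frac{2(1-\kappa)}{3}\leqslant\frac76.
$$
Thus $\xi_1$ and $\xi_2$ satisfy \eqref{equation:small}, and $\delta_p(V)>1$.

\smallskip
\emph{Suppose that $p$ is a smooth point lying on no line of $F$.} Let $C$ be the exceptional curve of the blow up of $p$, so that $A_F(C)=2$. The tangent section at $p$ is an irreducible cubic with a double point. Its strict transform has class $H-2C$ and square $-1$. It follows that
$$
P(u)\cdot C=\begin{cases}u&\text{for }0\leqslant u\leqslant\frac32,\\ 6-3u&\text{for }\frac32\leqslant u\leqslant 2,\end{cases}
$$
and $\xi_2\leqslant\xi_1\leqslant 2$ on $\Delta$. In particular, $S(F\tr C)<2$. We have $\av{\xi_1}=\frac76$ and $\av{P(\xi_1)\cdot C}=1$, so $\av{\xi_2}\leqslant\frac76-\frac12=\frac23$. Thus $\xi_2$ satisfies \eqref{equation:small} for every $q\in C$, and $\delta_p(V)>1$.

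\smallskip
\emph{Suppose that $p$ is a node.} Let $C$ be the exceptional curve of its blow up, so that $A_F(C)=1$. Projection from $p$ presents the blown up surface as the blow up of $\PP^2$ along a subscheme $Z$ of length $6$ of a smooth conic, and $C$ is the strict transform of this conic. A point of $Z$ of length $k$ gives a point of type $\mathbb{A}_{k-1}$. So the length $k$ of $Z$ at any $q\in C$ is at most $2$.

Let $\ell$ be the pullback of a line in $\PP^2$, and let $B$ be the exceptional Cartier divisor over $Z$. Then $H-uC=(3-2u)\ell+(u-1)B$. This class is nef for $0\leqslant u\leqslant 1$, and the formula is its Zariski decomposition for $1\leqslant u\leqslant\frac32$. By (C), the slice of $\Delta$ over $u$ is
$$
[0,2u]\quad\text{for }0\leqslant u\leqslant 1,\qquad
[k(u-1),\,k(u-1)+6-4u]\quad\text{for }1\leqslant u\leqslant\tfrac32.
$$
We get $\av{\xi_1}=\frac56$ and $\Var\xi_1=\frac7{72}$. Since $\rho^2<\frac27$, Lemma~\ref{lemma:variance} gives $S(F\tr C)<1$. Finally, $\xi_2\leqslant 2$ and $\av{\xi_2}=\frac23+\frac{k}{18}\leqslant\frac79$. So $\xi_2$ satisfies \eqref{equation:small}, and $\delta_p(V)>1$.
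\end{proof}

\subsubsection{K-stable members}
By openness, we need only one K-stable member in each family. As in \cite{ACDFKP} and \cite[\S 1.4]{Book}, we choose members with enough symmetry to control which fibres the centre of an invariant divisor can meet. Put $a_n=t_1^n+t_2^n$ and $b_n=t_1^n-t_2^n$.

\begin{proposition}
\label{proposition:members}
For each polynomial $f$ in Table~\ref{table:members}, the 3-fold $V=\{f=0\}$ has canonical singularities, and its anticanonical model $X$ is K-stable.
\end{proposition}

\begin{table}[ht]
\caption{K-stable members}
\label{table:members}
\renewcommand{\arraystretch}{1.3}
$\begin{array}{c|l|c|c|c}
\text{Type}&f&\text{General fibre}&\sigma&\rho^2\\ \hline
(1,1,1,0)&xw^2+t_1t_2x^3+a_2y^3+b_2z^3&\text{smooth}&\frac{15}{32}&\frac{7}{128}\\
(2,1,0,0)&yzw+x(t_1z^2+t_2w^2)+t_1t_2y^3+a_5x^3&\text{smooth}&\frac{9}{16}&\frac{17}{64}\\
(2,1,1,0)&x(t_1t_2z^2+w^2)+y^2w+a_4x^3&2\mathbb{A}_1&\frac58&\frac18\\
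(2,2,0,0)&xz^2+yw^2+a_4x^3+b_4y^3&\text{smooth}&\frac{7}{10}&\frac{13}{50}\\
(2,2,1,0)&w(xz+t_1y^2)+z^3+a_3y^3+b_3x^3&\mathbb{A}_1&\frac34&\frac18\\
(3,1,1,0)&xw^2+y^3+z^3+a_6x^3&\text{smooth}&\frac{13}{16}&\frac{7}{32}\\
(2,2,1,1)&xz^2+yw^2+a_2x^3+b_2y^3&\text{smooth}&\frac{45}{56}&\frac{13}{392}\\
(2,2,2,0)&w(xy-z^2)+a_2x^3+b_2y^3&\mathbb{A}_1&\frac67&\frac{5}{49}\\
(3,2,1,0)&w(xz-y^2)+yz^2+a_5x^3&\mathbb{A}_1&\frac{51}{56}&\frac{67}{392}\\
(2,2,2,1)&w(xy-z^2)+t_1(x^3+y^2z)+t_2(y^3+x^2z)&\mathbb{A}_1&\frac{29}{32}&\frac{5}{256}\\
(3,2,1,1)&x(z^2+w^2)+y^2w+a_4x^3&2\mathbb{A}_1&\frac{61}{64}&\frac{37}{512}
\end{array}$
\end{table}

\begin{proof}
We first describe the fibres. All of them are reduced, and the third column of the table follows from the Jacobian criterion. Two cases deserve a comment. For the type $(2,1,0,0)$, a general fibre is smooth along the line $x=y=0$. The conic bundle given by this line has the square-free discriminant $(y^2-4t_1t_2x^2)(t_1t_2y^3+a_5x^3)$, so the fibre is smooth. In the four rows where $f=wQ+K$ is linear in $w$, for general $(t_1:t_2)$ the cubic $K$ has six distinct zeros on the smooth conic $Q=0$. So the fibre has exactly one singular point, which is a node. For instance, for the type $(2,2,2,1)$, the substitution $(x,y,z)=(\alpha^2,\beta^2,\alpha\beta)$ gives $K=(t_1\alpha+t_2\beta)(\alpha^5+\beta^5)$.

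In every row, at least three fibres have more singular points than a general fibre. For the type $(2,2,2,1)$, take the fibres with $t_1^5=t_2^5$. In the other rows, take the zeros of the forms $a_n$ and $b_n$ that occur in $f$: over them, a further coordinate point becomes singular.

Next, we construct a finite group $G$ acting on $V\to\PP^1$. Let $\zeta_n$ be a primitive $n$-th root of unity. In eight rows, $f$ involves exactly four monomials in $x,y,z,w$, and their exponent vectors are linearly independent. Their coefficients are semi-invariant under the group generated by
$$
(t_1,t_2)\mapsto(t_2,t_1),\qquad(t_1,t_2)\mapsto(\zeta_{2n}t_1,\zeta_{2n}^{-1}t_2),
$$
where $n$ is the index of the form $a_n$ in that row. Each element of this group can be combined with a scaling of $x,y,z,w$ so as to preserve $f$, and this can be done in finitely many ways. These combinations form $G$. In the other three rows, $G$ has the following generators:
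$$
\begin{array}{lll}
(2,1,0,0):&(t_1,t_2,z,w)\mapsto(\zeta_5t_1,\zeta_5^{-1}t_2,\zeta_5^2z,\zeta_5^{-2}w),&(t_1,z)\leftrightarrow(t_2,w);\\[2pt]
(2,2,2,1):&(t_1,t_2,x,y)\mapsto(\zeta_5^2t_1,\zeta_5^{-2}t_2,\zeta_5x,\zeta_5^{-1}y),&(t_1,x)\leftrightarrow(t_2,y);\\[2pt]
(2,2,1,0):&(t_1,x,w)\mapsto(\zeta_3t_1,\zeta_3x,\zeta_3^{-1}w).&
\end{array}
$$

If the type is not $(2,2,1,0)$, then $G$ fixes no point of $\PP^1$, and we let $\Sigma$ be a general fibre. For the type $(2,2,1,0)$, the group $G$ fixes exactly two points, and we let $\Sigma$ be the union of the two fibres over them:
$$
\{wxz+z^3+y^3-x^3=0\},\qquad\{w(xz+y^2)+x^3+y^3+z^3=0\}.
$$
Each of these has one singular point. For the first it is a point $O$ of type $\mathbb{A}_2$, and for the second it is a node. In all cases, every non-empty connected $G$-invariant closed subset of $V$ meets $\Sigma$.

The hypersurface $V$ is normal, because its general fibre is normal and all fibres are reduced. The divisor $-K_V$ is nef and big, so the non-klt locus of $V$ is connected by the Koll\'ar--Shokurov theorem. This locus is $G$-invariant, and it misses $\Sigma$ by inversion of adjunction. Hence it is empty. Since $V$ is Gorenstein, it has canonical singularities.

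In every row, $f\notin(t_1,t_2)$, $\sigma<1$ and $\rho^2<\frac12$. When a general fibre is singular, we have $\rho^2\leqslant\frac{67}{392}<\frac{4}{23}$. So Proposition~\ref{proposition:fibre} gives $\delta_p(V)>1$ for all $p\in\Sigma$ other than $O$, and Lemma~\ref{lemma:pinch} below gives $\delta_O(V)>1$. By (A), the 3-fold $X$ is K-polystable.

It remains to exclude a non-trivial action of $\mathbb{G}_m$ on $X$. Such an action preserves the scroll cut out by the quadrics through $X$, together with its ruling. So it lifts to $V\to\PP^1$. Cubic surfaces with at most nodes have finite automorphism groups, so the action on $\PP^1$ is non-trivial. Then all but at most two fibres are isomorphic to each other, contrary to what we saw above. Thus $X$ is K-stable.
\end{proof}

\begin{lemma}
\label{lemma:pinch}
Let $V$ be the 3-fold of type $(2,2,1,0)$ in Table~\ref{table:members}, and let $O=\{t_1=x=y=z=0\}$. Then $\delta_O(V)>1$.
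\end{lemma}

\begin{proof}
Put $Q=xz+t_1y^2$ and $K=z^3+a_3y^3+b_3x^3$. Let $\widetilde{V}\to V$ be the blow up of the double curve $x=y=z=0$, with exceptional divisor $E$. It is crepant. Projection from this curve presents $\widetilde{V}$ as the blow up of $\FF(2,2,1)$ along the curve $Z=\{Q=K=0\}$. It identifies $E$ with the smooth toric surface $\{Q=0\}$.

Let $B$ be the exceptional divisor over $Z$, and let $M'$ be the pullback of the tautological class of $\FF(2,2,1)$. Then
$$
-K_{\widetilde{V}}\sim M'+E,\qquad E+B\sim 2M'-3L,\qquad K_{\widetilde{V}}|_E\sim 0,\qquad B|_E=Z.
$$
The divisor $-K_{\widetilde{V}}-uE$ is nef for $0\leqslant u\leqslant 1$. For $1\leqslant u\leqslant\frac32$, its positive part is $(3-2u)M'+(3u-3)L$ and its negative part is $(u-1)B$. It is not big for $u\geqslant\frac32$. So the positive and negative parts restrict to $E$ as $aM'+bL$ and $\frac{b}{3}Z$, where
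$$
(a,b)=\begin{cases}(u,0)&\text{for }0\leqslant u\leqslant 1,\\(3-2u,3u-3)&\text{for }1\leqslant u\leqslant\frac32.\end{cases}
$$

For integers $a,b\geqslant0$, the sections of $aM'+bL$ on $E$ are spanned by the expressions
$x^at_2^{2a+b}(t_1/t_2)^i(y/x)^j$ with
$$
0\leqslant i\leqslant 2a+b,\qquad 0\leqslant j\leqslant 2a,\qquad j\leqslant a+i.
$$
As $u$ varies, these polygons form a solid of volume $2=\frac16(-K_V)^3$. Thus the restricted linear series on $E$ are asymptotically complete, apart from the fixed part $\frac b3Z$. Direct integration gives the following means over the solid:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
u&i&a+i-j&j&2a-j&b/3\\ \hline
\frac{59}{64}&\frac{57}{64}&\frac{61}{64}&\frac{21}{32}&\frac{25}{32}&\frac{13}{192}
\end{array}
$$

The preimage of $O$ is $C_0\cup C_1$, where $C_0=\{t_1=x=0\}$ and $C_1=\{t_1=z=0\}$ on $E$. The functions $i$, $a+i-j$, $j$, $2a-j$ are the vanishing orders along $C_1$, $C_0$, $\{y=z=0\}$, $\{x=y=0\}$, respectively. The curve $Z$ meets $C_0$ and $C_1$ transversally, away from $q_0=C_0\cap C_1$. Hence
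$$
S(E)=\tfrac{59}{64},\qquad S(E\tr C_1)=\tfrac{57}{64},\qquad S(E\tr C_0)=S(E\tr C_1\tr q_0)=\tfrac{61}{64}.
$$
For a linear series on $\PP^1$ spanned by consecutive monomials, the average vanishing order at a point of the open orbit is at most that at either fixed point (compare \cite[\S 2.2]{ACDFKP}). So, for $q\ne q_0$ on the respective curve, we get
$$
S(E\tr C_1\tr q)\leqslant\tfrac{21}{32}+\tfrac{13}{192}<1,\qquad
S(E\tr C_0\tr q)\leqslant\tfrac{25}{32}+\tfrac{13}{192}<1.
$$
Now apply \eqref{equation:AZ2} on $\widetilde{V}$ at the points of $C_0\cup C_1$.
\end{proof}

The last singular family in part (1) of the Main Theorem is $T_3$.

\begin{proposition}
\label{proposition:quintic}
A general quintic $X\subset\PP(1_x,1_y,1_z,2_v,2_w)$ is K-stable.
\end{proposition}

\begin{proof}
We may write its equation as $xv^2+yvw+zw^2+f_3v+g_3w+f_5=0$, where $f_3,g_3,f_5$ are general forms in $x,y,z$. Blowing up the line $x=y=z=0$ gives a crepant morphism $V\to X$ and a conic bundle $\pi\colon V\to\PP^2$. By Bertini's theorem, $V$ is smooth. All fibres of $\pi$ are reduced, since conics of rank one have codimension $3$. Let $E\cong\PP^1\times\PP^1$ be the exceptional divisor, and let $h$ be the pullback of a line in $\PP^2$. Then $-K_V\sim 2h+E$ and $(-K_V)^3=10$. The classes $h|_E$ and $-K_V|_E$ have bidegrees $(1,1)$ and $(0,1)$.

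Let $p\in E$. The divisor $-K_V-uE$ is nef for $0\leqslant u\leqslant 1$, is not big for $u\geqslant 1$, and restricts to $E$ with bidegree $(2u,1+u)$. For a ruling $C$ through $p$, the Okounkov body of the flag $(E,C,p)$ is therefore
$$
\{0\leqslant u\leqslant 1,\ 0\leqslant\xi_1\leqslant 2u,\ 0\leqslant\xi_2\leqslant 1+u\},
$$
up to the order of $\xi_1,\xi_2$. Its barycentre is $(\frac7{10},\frac7{10},\frac{17}{20})$, so $\delta_p(V)>1$ by \eqref{equation:AZ2}.

Let $p\notin E$, and let $Y$ be the preimage of a general line through $\pi(p)$. The surface $Y$ is smooth, and $\Lambda=E\cap Y$ is an irreducible bisection of its conic bundle. With $H=-K_V|_Y$, we have $H^2=5$, $H\cdot\Lambda=1$ and $\Lambda^2=-3$. For $0\leqslant u\leqslant 2$, the Zariski decomposition of $-K_V-uY$ is $(1-\frac u2)(-K_V)+\frac u2E$. Thus $S(Y)=\frac12$. Moreover, for a smooth curve $C\subset Y$ through $p$, the numbers $S(Y\tr C)$ and $S(Y\tr C\tr p)$ are $\frac34$ times the coordinates of the barycentre of the Okounkov body of $H$ for the flag $(C,p)$. By \eqref{equation:AZ2}, it suffices to find $C$ for which both coordinates are at most $1$.

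If the fibre of $\pi$ through $p$ is smooth, let $C$ be this fibre. Then $H-uC$ is nef for $u\leqslant\frac12$, and $N(u)=\frac{2u-1}{3}\Lambda$ for $\frac12\leqslant u\leqslant 2$. On these two intervals, $P(u)\cdot C$ equals $2$ and $\frac43(2-u)$. By (C), the barycentre is $(\frac7{10},\frac45)$.

Otherwise, the fibre is a union $C+C'$ of two $(-1)$-curves with $p\in C$. Then $H-uC$ is nef for $u\leqslant 1$, and $N(u)=(u-1)(2C'+\Lambda)$ for $1\leqslant u\leqslant 2$. On these two intervals, $P(u)\cdot C$ equals $1+u$ and $4-2u$. The barycentre is $(\frac{13}{15},\frac{11}{15})$ if $p\notin C'$, and it is $(\frac{13}{15},1)$ if $p\in C'$.

Hence $\delta_p(V)>1$ for all $p\in V$, and $X$ is K-stable by (A).
\end{proof}

Families $T_1$, $T_2$ and the types $(1,1,1,1)$, $(2,1,1,1)$ contain the smooth Fano 3-folds of families 1.2, 1.3, 2.4, 2.5 in \cite{Book}, whose general members are K-stable. So Propositions~\ref{proposition:members} and \ref{proposition:quintic}, with openness of K-stability, prove part (1) of the Main Theorem.

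\subsection{K-polystable case}
For the type $(2,2,2,2)$, we have $\FF\cong\PP^1\times\PP^3$, and all coefficients of $f$ are constant. So $X\cong\PP^1\times F$ for a cubic surface $F$ with Du Val singularities. The group $\mathrm{Aut}(X)$ contains $\mathrm{PGL}_2(\mathbb{C})$, so $X$ is never K-stable. By \cite{ZhuangProduct}, it is K-polystable exactly when $F$ is, and smooth cubic surfaces are K-stable. This gives part (2) and finishes the proof of the Main Theorem.

\end{document}
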